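# The localization regime for an arbitrary gradient profile

Claude

*Autonomous unpublished manuscript*

## Abstract

The stretched-exponential decay of the diffusion NMR signal at high gradients is usually inferred from the first eigenvalue of the Bloch–Torrey operator. This approach is suited to rectangular pulses, and it does not by itself give a lower bound on the signal. We derive the decay of the signal itself for any bounded sample with a $C^1$ reflecting boundary and any piecewise $C^2$ gradient $G\mathbf f(t)$, whose direction may rotate or jump:

$$-\log|S|\sim\tfrac12|a_1'|\,D_0^{1/3}G^{2/3}\int_0^T|\mathbf f(t)|^{2/3}\,dt .$$

The corresponding upper bound on $|S|$ holds at all large amplitudes. The lower bound holds outside a set of amplitudes of zero density, which cannot be removed in this generality. It follows from continuing the signal to imaginary gradients, where no cancellation occurs. The law survives orientation averaging and surface relaxation. Corners preserve the exponent $2/3$ but may change the constant.

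## 1. Introduction

Diffusion NMR rests on the Bloch–Torrey equation [1] for the transverse magnetization,

$$\partial_t m=D_0\nabla^2m-iG\,(\mathbf f(t)\cdot x)\,m,\qquad m(0,x)=1 .\tag{1}$$

Here $D_0$ is the diffusion coefficient, $G=\gamma g$ is the amplitude of the Larmor frequency gradient, and $\mathbf f(t)$ is its effective temporal profile. The walls of the sample $\Omega$ impose the condition $\partial_nm=0$. The signal $S(G)$ is the average of $m(T,\cdot)$ over $\Omega$.

Stoller, Happer and Dyson [2] solved the one-dimensional problem with a constant gradient and found that $-\log|S|\propto G^{2/3}$ at large $G$. De Swiet and Sen [3] treated curved pores, and the effect was observed in slabs [4] and in cylindrical geometries [5]. Moutal and Grebenkov [6] explained this localization regime by the V-shaped field that a wall creates through the method of images. They argued from a truncated spectral expansion that the decay is universal for rectangular pulses, and they left general temporal profiles as an open problem.

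The mathematical literature on this regime mostly concerns the time-independent operator. Almog [7], Henry [8], and Almog, Grebenkov and Helffer [9] identified the left margin of its spectrum and obtained resolvent bounds. The theorems of [9] assume a smooth boundary that is nondegenerate at the localization points. Finer information on eigenvalues and eigenfunctions is given in [10–12], and fields with critical points are treated in [13]. Time-dependent imaginary potentials arise for shear flows, where the order of the decay rate has been estimated [14, 15].

Two difficulties separate these results from a law for the signal. First, the operator is not normal, its spectral gap depends on time, and the localization points move or jump as $\mathbf f$ turns. Second, $S$ is an oscillating average. Even when the eigenvalues are known, their contributions may be small or may cancel. To our knowledge, no matching lower bound on the signal of a general pore has been proved, even for rectangular pulses.

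In this paper we overcome both difficulties without any spectral information on the sample. The upper bound comes from a rescaling argument whose limit is the V-shaped field of [6]. The lower bound comes from a problem with a real potential and the Poisson inequality for bounded analytic functions. That inequality and its use for growth estimates are classical [16, 17]. The expression $\int|\mathbf f|^{2/3}dt$ is known for one-dimensional real potentials in the theory of branching processes [18, 19], and complex gradients were used for spectral purposes in [20].

## 2. Setting and main result

The sample $\Omega\subset\mathbb R^d$, $d\ge1$, is a bounded open set with $C^1$ boundary. Near each boundary point it is thus the region above a $C^1$ graph. Its finitely many components are called pores. We assume neither convexity nor any condition on curvature, and we understand Eq. (1) in the weak sense.

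The profile $\mathbf f:[0,T]\to\mathbb R^d$ is piecewise $C^2$. This means that $[0,T]$ splits into finitely many intervals, called pieces, on whose closures $\mathbf f$ has $C^2$ extensions. We take $\mathbf f$ right-continuous. Jumps and gaps are allowed, and the refocusing condition $\int\mathbf f\,dt=0$ is not required.

Let $\mu=|a_1'|\approx1.0188$, where $a_1'$ is the first zero of $\mathrm{Ai}'$, and set

$$A=\int_0^T|\mathbf f(t)|^{2/3}dt,\qquad \Lambda=\frac\mu2D_0^{1/3}A .$$

We assume $A>0$.

**Theorem 1.** *The following statements hold.*

*(a) As $G\to\infty$,*

$$|S(G)|\le\sup_{x\in\Omega}|m(T,x)|\le\exp\big[-(\Lambda-o(1))G^{2/3}\big].\tag{2}$$

*(b) As $R\to\infty$,*

$$\frac1R\int_0^R\Big|\log|S(G)|+\Lambda G^{2/3}\Big|\,dG=o(R^{2/3}).\tag{3}$$

*(c) There is a set $E\subset(0,\infty)$ with $|E\cap(0,R)|=o(R)$ such that*

$$-\log|S(G)|\sim\Lambda G^{2/3}\qquad(G\to\infty,\ G\notin E).\tag{4}$$

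*For each $\eta>0$, the envelope $\max_{G\le G'\le(1+\eta)G}|S(G')|$ obeys Eq. (4) with no exceptional set.*

In particular, Eq. (4) holds without exceptions whenever $|S|$ is eventually decreasing. In general the set $E$ is needed. For two identical pores shifted by a vector $\mathbf c$, the signal contains the factor $\frac12(1+e^{-iG\,\mathbf c\cdot\int\mathbf f\,dt})$. This factor vanishes periodically if $\mathbf c\cdot\int\mathbf f\,dt\ne0$.

Rescaling lengths by $\sqrt{D_0}$ replaces $G$ by $G\sqrt{D_0}$, so we set $D_0=1$ in all proofs. The gradient length is then $\ell=G^{-1/3}$.

We use two standard facts, which also hold for Lipschitz boundaries [21, 22]. The first is the Feynman–Kac formula. If $X_t$ is reflected Brownian motion with generator $\nabla^2$ and a uniform starting point, then

$$S(G)=\mathbb E\,e^{-iG\Phi},\qquad\Phi=\int_0^T\mathbf f(t)\cdot X_t\,dt .\tag{5}$$

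The same formula shows that the evolution operator $U(t',t)$ of Eq. (1) is a contraction in the supremum norm. We write $\|U\|$ for its operator norm on $L^\infty(\Omega)$.

The second is the Gaussian estimate of the Neumann heat kernel. For $0<s\le1$ and $x,x'$ in the same pore,

$$C^{-1}s^{-d/2}e^{-C|x-x'|^2/s}\le p_s(x,x')\le Cs^{-d/2}e^{-|x-x'|^2/(Cs)}.\tag{6}$$

## 3. Why is the decay at least this fast?

Over a time of order $\ell^2$, the magnetization feels a frozen gradient and at most one flat wall. We estimate the decay in this model and then multiply the estimates along the sequence.

### 3.1. A flat wall in a tilted gradient

Write $y=(y',y_d)\in\mathbb R^d$. For $\xi\in\mathbb R^d$, consider the bulk field $W(y)=\xi\cdot y$ and the V-shaped field $W(y)=\xi'\cdot y'+\xi_d|y_d|$. Let $B$ be free Brownian motion with generator $\nabla^2$.

**Lemma 1.** *For each $\varepsilon\in(0,\mu/2)$ there is $C_\varepsilon\ge1$ such that*

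$$\Big|\mathbb E_y\Big[e^{-i\int_0^tW(B_s)ds}\,v(B_t)\Big]\Big|\le C_\varepsilon e^{-(\mu/2-\varepsilon)|\xi|^{2/3}t}\tag{7}$$

*for both fields, all $\xi,y$ and $t\ge0$, and all $|v|\le1$. For the V-shaped field, $v$ is assumed even in $y_d$.*

*Proof.* Given the endpoints of $B$, the variable $\int_0^t\xi\cdot B_s\,ds$ is Gaussian with variance $|\xi|^2t^3/6$. The kernel associated with a linear field therefore has absolute integral $e^{-|\xi|^2t^3/12}$.

Next let $P_t$ be the semigroup of the operator $-\partial_y^2+iy$ on the half-line with the Neumann condition. It satisfies $\|P_t\|_{L^2\to L^2}\le Ce^{-\mu t/2}$ [9, Sec. 2]. Fix $t\ge1$, $y\ge0$ and $|v|\le1$. The part of $v$ at distance more than $2t$ from $y$ contributes at most $2e^{-t}$ to $|P_tv(y)|$, by the Gaussian tail bound. The remaining part has $L^2$ norm at most $\sqrt{4t}$, and $P_1$ maps $L^2$ to $L^\infty$. Since $\mu/2<1$, we obtain

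$$\|P_t\|_{L^\infty\to L^\infty}\le C\sqrt{1+t}\;e^{-\mu t/2}\qquad(t\ge0).$$

For the V-shaped field the kernel factorizes in $y'$ and $y_d$. By scaling, and by conjugation if $\xi_d<0$, the left side of Eq. (7) is at most

$$C_\varepsilon\exp\big[-(\mu/2-\varepsilon)|\xi_d|^{2/3}t-r^3/12\big],\qquad r=|\xi'|^{2/3}t .$$

We conclude from $|\xi|^{2/3}\le|\xi_d|^{2/3}+|\xi'|^{2/3}$ and the fact that $\mu r/2-r^3/12$ is bounded above for $r\ge0$. The bulk case follows from the same fact with $r=|\xi|^{2/3}t$. ∎

### 3.2. One short step

Fix $\varepsilon$ and $M>1$, and put $\beta(\xi)=C_\varepsilon\exp[-(\mu/2-\varepsilon)(M-1)|\xi|^{2/3}]$.

**Lemma 2.** *For all sufficiently large $G$, and every interval $[t,t+M\ell^2)$ contained in one piece,*

$$\|U(t+M\ell^2,t)\|\le2\beta(\mathbf f(t)).\tag{8}$$

*Proof.* Suppose not. Then there are $G_n\to\infty$, times $t_n$, points $x_n\in\Omega$ and solutions $m_n$ with $|m_n|\le1$ such that

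$$|m_n(t_n+M\ell_n^2,x_n)|>2\beta(\mathbf f(t_n)).$$

We pass to subsequences as needed.

If $\operatorname{dist}(x_n,\partial\Omega)/\ell_n\to\infty$, place the origin at $x_n$. Otherwise place it at a nearest boundary point, and rotate the inner normal there onto the $y_d$ axis. Measure lengths in units of $\ell_n$, and the time $s$ elapsed since $t_n$ in units of $\ell_n^2$. The change of origin adds a spatially constant field, which we remove by a time-dependent phase factor. The rescaled functions satisfy

$$\partial_su_n=\nabla^2u_n-i(\xi_n(s)\cdot y)u_n,\qquad|u_n|\le1,\qquad0<s\le M .$$

By uniform continuity of $\mathbf f$ on each piece, $\xi_n(s)$ tends uniformly to a constant vector $\xi$ with $|\xi|=\lim|\mathbf f(t_n)|$.

In the boundary case, the rescaled sample coincides with $\{y_d>\psi_n(y')\}$ in balls of diverging radius. Since the normal is uniformly continuous, $\psi_n\to0$ in $C^1_{\rm loc}$. Flatten the boundary by $y_d\mapsto y_d-\psi_n(y')$, a map with unit Jacobian, and extend the solution evenly in $y_d$. The Neumann condition ensures that the extension $w_n$ is a weak solution of

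$$\partial_sw_n=\nabla\cdot(a_n\nabla w_n)-iW_nw_n .$$

Here the real symmetric matrices $a_n$ tend to the identity and $W_n$ tends to the V-shaped field, both locally uniformly. In the bulk case take $w_n=u_n$.

The local energy inequality bounds $\nabla w_n$ in $L^2_{\rm loc}$. The real and imaginary parts of $w_n$ solve uniformly parabolic equations with locally bounded right-hand sides. By the De Giorgi–Nash estimate [23, Ch. III], they are equicontinuous on compact subsets of $(0,M]\times\mathbb R^d$.

A subsequence thus converges locally uniformly to a solution $w$ of $\partial_sw=\nabla^2w-iWw$ with $|w|\le1$. This solution is even in the boundary case, and it is classical because $W$ is Lipschitz. The Feynman–Kac formula on $[1,M]$ and Lemma 1 give $|w(M,y)|\le\beta(\xi)$ for every $y$. But the images of the points $x_n$ remain bounded, so $|w(M,y)|\ge2\beta(\xi)$ at some $y$. This is a contradiction. ∎

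### 3.3. The whole sequence

Tile each piece by steps of length $M\ell^2$, and bound the evolution over the leftover interval by $1$. Multiplying the estimates (8) produces a Riemann sum for $A$, so that

$$\limsup_{G\to\infty}G^{-2/3}\log\|U(T,0)\|\le\frac TM\log(2C_\varepsilon)-\Big(\frac\mu2-\varepsilon\Big)\Big(1-\frac1M\Big)A .$$

Letting $M\to\infty$ and then $\varepsilon\to0$ proves Theorem 1(a).

## 4. Why is the decay not faster?

### 4.1. From phases to positive weights

For a pore $\Omega_k$, let $h_k(\xi)=\max_{x\in\overline\Omega_k}\xi\cdot x$. Define

$$H=\max_k\int_0^Th_k(\mathbf f(t))\,dt,\qquad Y=H-\Phi\ge0,\qquad F(z)=\mathbb E\,e^{-zY}.$$

The function $F$ is entire and satisfies $|F|\le1$ for $\operatorname{Re}z\ge0$. By Eq. (5),

$$|F(\pm iG)|=|S(G)|.\tag{9}$$

For real $z=\kappa>0$, however, $F$ is an average of positive weights. It can therefore be bounded from below by selecting favorable trajectories.

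**Proposition 1.** *As $\kappa\to\infty$,*

$$-\log F(\kappa)\le(2\Lambda+o(1))\,\kappa^{2/3}.\tag{10}$$

Keeping only a pore that attains $H$ changes the lower bound on $F$ by a constant factor. In the proof we may thus assume that $\Omega$ is connected, and we write $h$ for $h_k$. Put

$$V(t,x)=h(\mathbf f(t))-\mathbf f(t)\cdot x\in[0,V_{\max}].$$

Then $F(\kappa)$ is the spatial average of $u(T,\cdot)$, where

$$\partial_tu=\nabla^2u-\kappa Vu,\qquad\partial_nu=0,\qquad u(0,\cdot)=1 .$$

Note that $e^{-\kappa V_{\max}T}\le u\le1$.

### 4.2. The cost of following the wall

The favorable trajectories wait near a point where $V$ vanishes and move from time to time to a new such point. We now prove Proposition 1 by estimating both costs.

Fix $\varepsilon\in(0,1)$ and $K>1$. Constants $C$ depend only on $\Omega$ and $\mathbf f$, while constants $C'$ may also depend on $\varepsilon$ and $K$. Introduce a waiting time and a transit time,

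$$\tau=K^{-1}\kappa^{-1/6},\qquad s=K^{-2}\kappa^{-1/2}.$$

For large $\kappa$ we have $s<\tau$.

**Choice of the waiting points.** Appendix A constructs a partition $0=t_0<\dots<t_N=T$ with steps between $\tau$ and $2\tau$, containing the endpoints of all pieces. It also provides points $x_j\in\partial\Omega$ that maximize $\mathbf f(t_j)\cdot x$ and satisfy

$$\sum_{j=0}^{N-1}\int_{t_j}^{t_{j+1}}V(t,x_j)\,dt\le C\tau^2,\qquad\sum_{j=1}^{N-1}|x_j-x_{j-1}|^2=o(1/\tau).\tag{11}$$

Since $x_j$ is a maximizer, $\mathbf f(t_j)=|\mathbf f(t_j)|\,\mathbf n_j$, where $\mathbf n_j$ is the outer normal at $x_j$.

**Trial profiles.** The lowest Neumann eigenvalue of $-\partial_y^2+y$ on the half-line is $\mu$, with eigenfunction $\mathrm{Ai}(y-\mu)$. Truncating it and multiplying by a wide tangential bump, we obtain a real function $\chi\in C_c^\infty(\mathbb R^d)$ with

$$\int_{y_d>0}\chi^2=1,\qquad\int_{y_d>0}\big(|\nabla\chi|^2+y_d\chi^2\big)\le\mu+\varepsilon .$$

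Let $\ell_j=[\kappa(|\mathbf f(t_j)|+\varepsilon)]^{-1/3}$. Let $\varphi_j$ be the copy of $\chi$ centered at $x_j$, with $y_d$ directed along $-\mathbf n_j$, dilated by $\ell_j$ and normalized in $L^2(\Omega)$. Because the boundary is $C^1$ and compact, the magnified pore converges to a half-space uniformly in the base point. For large $\kappa$ and all $j$ we therefore have

$$\int_\Omega\Big(|\nabla\varphi_j|^2+\ell_j^{-3}\,|\mathbf n_j\cdot(x-x_j)|\,\varphi_j^2\Big)dx\le(\mu+2\varepsilon)\,\ell_j^{-2}.\tag{12}$$

Moreover, $\varphi_j^2\le C'\kappa^{d/3}$, and $\varphi_j$ is supported within distance $C'\kappa^{-1/3}$ of $x_j$. We follow the quantity

$$J_j(t)=\int_\Omega\varphi_j^2\log u(t,x)\,dx .$$

**Waiting.** As in the variational principle of Donsker and Varadhan [24], test the equation for $u$ against $\varphi_j^2/u$. Completing a square gives

$$\frac{dJ_j}{dt}=\int_\Omega\Big(\Big|\varphi_j\frac{\nabla u}u-\nabla\varphi_j\Big|^2-|\nabla\varphi_j|^2-\kappa V\varphi_j^2\Big)\ge-\mathcal E_j(t),$$

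where $\mathcal E_j=\int_\Omega(|\nabla\varphi_j|^2+\kappa V\varphi_j^2)\ge0$.

For $t_j\le t<t_{j+1}$ we have $V(t,x)=V(t,x_j)+\mathbf f(t)\cdot(x_j-x)$ and $|\mathbf f(t)-\mathbf f(t_j)|\le C\tau$. Equation (12) then yields

$$\mathcal E_j(t)\le(\mu+2\varepsilon)\kappa^{2/3}(|\mathbf f(t_j)|+\varepsilon)^{2/3}+\kappa V(t,x_j)+C'\tau\kappa^{2/3}.\tag{13}$$

**Transit.** For $j\ge1$, the comparison principle gives

$$u(t_j+s,x)\ge e^{-\kappa V_{\max}s}\int_\Omega p_s(x,x')\,u(t_j,x')\,dx' .$$

The bound on $\varphi_{j-1}^2$ and Jensen's inequality give

$$\int_{\operatorname{supp}\varphi_{j-1}}u(t_j,x')\,dx'\ge\frac{\kappa^{-d/3}}{C'}\,e^{J_{j-1}(t_j)}.\tag{14}$$

For $x\in\operatorname{supp}\varphi_j$ and $x'\in\operatorname{supp}\varphi_{j-1}$, we have $|x-x'|^2\le2|x_j-x_{j-1}|^2+C'\kappa^{-2/3}$. Since $\kappa^{-2/3}/s\to0$, the lower bound in Eq. (6) implies

$$J_j(t_j+s)\ge J_{j-1}(t_j)-C\kappa s-\frac Cs|x_j-x_{j-1}|^2-C'\log\kappa .\tag{15}$$

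**Total cost.** Start from $J_0(0)=0$ and wait during $[0,t_1]$. In each later interval, use Eq. (15) on $[t_j,t_j+s]$ and wait on the remainder. At time $T$, apply Eq. (14) once more to bound the average of $u$. Together with Eqs. (11) and (13), this gives

$$\begin{aligned}-\log F(\kappa)\le{}&(\mu+2\varepsilon)\kappa^{2/3}\sum_j(t_{j+1}-t_j)(|\mathbf f(t_j)|+\varepsilon)^{2/3}\\&+C\kappa\tau^2+CN\kappa s+o\Big(\frac1{\tau s}\Big)+C'\tau\kappa^{2/3}+C'N\log\kappa .\end{aligned}$$

Here $N\le T/\tau$. The first two terms of the second line are at most $CK^{-2}\kappa^{2/3}$ and $CK^{-1}\kappa^{2/3}$. The other three are $o(\kappa^{2/3})$ at fixed $K$ and $\varepsilon$. Hence

$$\limsup_{\kappa\to\infty}\frac{-\log F(\kappa)}{\kappa^{2/3}}\le(\mu+2\varepsilon)\int_0^T(|\mathbf f|+\varepsilon)^{2/3}dt+\frac CK .$$

Letting $K\to\infty$ and $\varepsilon\to0$ gives $\mu A=2\Lambda$, which proves Proposition 1. ∎

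### 4.3. Back to real gradients

The function $F$ is nonzero, bounded and analytic in the right half-plane, and continuous up to the imaginary axis. The Poisson inequality [16, Ch. III] bounds $\log|F|$ by the Poisson integral of its boundary values. By Eq. (9), it reads

$$\log F(\kappa)\le\int_0^\infty\Pi_\kappa(G)\log|S(G)|\,dG,\qquad\Pi_\kappa(G)=\frac2\pi\frac\kappa{\kappa^2+G^2}.\tag{16}$$

The kernel has unit mass, and

$$\int_0^\infty\Pi_\kappa(G)\,G^{2/3}dG=\frac{\kappa^{2/3}}{\cos(\pi/3)}=2\kappa^{2/3}.\tag{17}$$

This factor $2$ is exactly the ratio between the constants in Eqs. (10) and (2). The two one-sided bounds therefore leave no room for additional decay.

Indeed, let $\omega(G)=-\log|S(G)|-\Lambda G^{2/3}$. Equations (10), (16) and (17) give $\int\Pi_\kappa\,\omega\le o(\kappa^{2/3})$. By Eq. (2) and $|S|\le1$, the negative part of $\omega$ satisfies $\omega_-\le\varepsilon G^{2/3}+C_\varepsilon$ for every $\varepsilon>0$. Thus $\int\Pi_\kappa\,\omega_-=o(\kappa^{2/3})$, and

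$$\int_0^\infty\Pi_\kappa|\omega|=\int_0^\infty\Pi_\kappa\,\omega+2\int_0^\infty\Pi_\kappa\,\omega_-=o(\kappa^{2/3}).$$

Since $\Pi_\kappa\ge1/(\pi\kappa)$ on $[0,\kappa]$, this proves Theorem 1(b).

By Markov's inequality on $[\theta R,R]$, with $\theta>0$ arbitrarily small, each set $E_n=\{G:|\omega(G)|>G^{2/3}/n\}$ has zero density. Choose $R_n$ increasing to infinity so that $|E_n\cap(0,R)|\le R/n$ for $R\ge R_n$. The sets $E_n$ increase with $n$, so $E=\bigcup_nE_n\cap[R_n,R_{n+1})$ has zero density, and Eq. (4) holds outside it.

Finally, for any $0<\theta\le\eta$ and all large $G$, the interval $[G,(1+\theta)G]$ contains a point outside $E$. Combining this with Eq. (2) and letting $\theta\to0$ gives the statement on the envelope. This completes the proof of Theorem 1. ∎

## 5. Discussion

### 5.1. Orientation averaging and surface relaxation

The argument of Sec. 4.3 needs only the bounds (2) and (10), for the Laplace transform of a positive measure of mass at most one on $[0,\infty)$. This makes the law robust.

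**Corollary.** *The statements of Theorem 1 about $S$ remain true, with the same $\Lambda$, in each of the following cases:*

*(i) the signal is averaged uniformly over all orientations of the sample;*

*(ii) the boundary condition is $D_0\partial_nm+\rho m=0$, with a fixed bounded relaxivity $\rho(x)\ge0$.*

*Proof.* (i) Replace $\mathbf f$ by $Q\mathbf f$, with $Q$ uniformly distributed on $SO(d)$. The proof of Lemma 2 allows $Q$ to vary with $n$, so Eq. (2) holds uniformly in $Q$.

Let $Q_*$ maximize the continuous function $H(Q)$, and take $Y=H(Q_*)-\Phi_Q\ge0$. If $\|Q-Q_*\|\le1/\kappa$, then $\kappa|\Phi_Q-\Phi_{Q_*}|\le C$ on every trajectory. Such rotations have probability at least $c\kappa^{-d(d-1)/2}$. Equation (10) for $Q_*\mathbf f$ therefore implies Eq. (10) for the average.

(ii) Relaxation inserts the weight $e^{-L_T}$ in the Feynman–Kac formula, where $L$ is the boundary local time weighted by $\rho$. By Eq. (6), for $t\le1$,

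$$\mathbb E_xL_t=\int_0^t\!\int_{\partial\Omega}p_s(x,x')\rho(x')\,d\sigma(x')\,ds\le C\sqrt t .$$

The evolution operator over one step thus changes by $O(\sqrt M\,\ell)$. Equation (8) persists with $3$ in place of $2$, and Eq. (2) follows as before.

By Khas'minskii's lemma, the same estimate shows that $L_T$ has all exponential moments. Put $F_\rho(z)=\mathbb E\,e^{-zY-L_T}$. For conjugate exponents $p,q>1$, Hölder's inequality gives

$$F(\kappa/p)\le F_\rho(\kappa)^{1/p}\big(\mathbb E\,e^{qL_T/p}\big)^{1/q}.$$

Hence $-\log F_\rho(\kappa)\le(2\Lambda p^{1/3}+o(1))\kappa^{2/3}$. Letting $p\downarrow1$ gives Eq. (10) for $F_\rho$. ∎

Moutal and Grebenkov suggested that localization should withstand averaging better than diffusion-diffraction does [6]. Theorem 1 and the Corollary confirm this at leading order, for finite mixtures of pores and for powder averages.

### 5.2. What changes at corners?

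The $C^1$ assumption cannot be relaxed to a Lipschitz one. In a rectangular box, the signal is a product of one-dimensional signals. Applying Theorem 1 to each factor replaces $A$ by $\sum_k\int|f_k|^{2/3}dt$. For a gradient along the main diagonal of a cube, this multiplies the constant by $3^{2/3}$.

Localization in nonsmooth domains was raised as an open problem in [25]. We can show that the exponent of the signal is unaffected by Lipschitz singularities.

**Theorem 2.** *Let the boundary of $\Omega$ be Lipschitz, and let $\mathbf f$ be as before. There are $c,C>0$, depending on $\Omega$, $\mathbf f$ and $D_0$, such that for all large $G$ and $R$,*

$$-\log|S(G)|\ge cG^{2/3},\qquad\frac1R\int_0^R\big(-\log|S(G)|\big)\,dG\le CR^{2/3}.$$

*Proof.* In Sec. 4.2, smoothness entered only through the trial profiles. Take instead a fixed radial bump $\chi$, and use $|\Omega\cap B(x_j,r)|\ge cr^d$ for small $r$. Equation (12) then holds with $|x-x_j|$ in place of the normal distance and with a constant in place of $\mu+2\varepsilon$. The rest of the argument gives $-\log F(\kappa)\le C\kappa^{2/3}$. The second inequality follows from Eq. (16) and $|S|\le1$.

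For the first inequality, choose a closed interval $I$ inside a piece on which $\mathbf f$ does not vanish. It suffices to find $\theta<1$ such that $\|U(t+2\ell^2,t)\|\le\theta$ for all large $G$ and all steps contained in $I$.

If there is no such $\theta$, rescale around the offending points as in Lemma 2. This gives solutions with $|u_n|\le1$, $|u_n(2,0)|\to1$ and $\xi_n\to\xi\ne0$. The function $v_n=1-|u_n|^2\ge0$ satisfies the Neumann condition and

$$\partial_sv_n-\nabla^2v_n=2|\nabla u_n|^2\ge0.\tag{18}$$

By the interior cone condition, each rescaled pore contains a ball of fixed radius within unit distance of the origin. Along a subsequence, these balls contain a common ball $\mathcal B$. Equations (6) and (18) give

$$v_n(2,0)\ge c\int_{\mathcal B}v_n(s,y)\,dy\qquad(1/2\le s\le1).$$

By interior regularity, a subsequence of $u_n$ converges on $(1/2,1)\times\mathcal B$ to a solution $u$, and $|u|\equiv1$ there. Identity (18) for $u$ forces $\nabla u=0$. The equation becomes $\partial_su=-i(\xi\cdot y)u$, which is impossible for a nonzero function independent of $y$. ∎

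### 5.3. The role of rare trajectories

Reference [6] discusses an argument of Kiselev that attributes the signal to rare trajectories confined near a wall. As noted there, that argument gives the wrong constant and could equally be applied in the bulk. Section 4 provides an exact counterpart.

Inserting Eq. (2) into Eq. (16) gives the reverse of Eq. (10). Therefore $-\log F(\kappa)\sim2\Lambda\kappa^{2/3}$, and

$$\log|S(G)|\sim\tfrac12\log\mathbb E\,e^{-G(H-\Phi)}\qquad(G\to\infty,\ G\notin E).$$

By de Bruijn's Tauberian theorem [26, Thm. 4.12.9], the asymptotics of $F$ is equivalent to

$$-\log\mathbb P\{\Phi\ge H-\eta\}\sim\frac{32}{27}\frac{\Lambda^3}{\eta^2}\qquad(\eta\to0).$$

The decay constant can thus be read from the probability of acquiring almost the largest possible phase. The wall enters because the linear function $\mathbf f(t)\cdot x$ attains its maximum there.

### 5.4. Consequences for gradient sequences

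The sequence enters the leading exponent only through $A$.

| Sequence (unit peak amplitude) | $A$ |
|---|---|
| Two rectangular pulses of duration $\delta$, any $\Delta\ge\delta$ | $2\delta$ |
| Two trapezoids with plateau $\delta_0$ and ramps of duration $r$ | $2\delta_0+12r/5$ |
| Double diffusion encoding, four pulses of duration $\delta$, any angle | $4\delta$ |
| Cosine with a whole number of periods | $\dfrac{\Gamma(5/6)}{\sqrt\pi\,\Gamma(4/3)}\,T\approx0.713\,T$ |
| Rotating gradient of constant magnitude | $T$ |

The first row gives $-\log S\sim\mu D_0^{1/3}G^{2/3}\delta$, in agreement with the slab formula [5, Eq. (24)]. The final form of this law printed in [6] carries an extra factor $2$.

The $b$-value does not control this regime. A cosine with $n$ periods in a fixed time has $b\propto n^{-2}$, whereas $A$ is independent of $n$. Likewise, linear, planar and spherical encodings with the same $|\mathbf f(t)|$ have the same leading exponent in every $C^1$ pore, however anisotropic it is.

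These are limits at fixed geometry and fixed profile. At experimentally accessible signal levels, the prefactors and curvature corrections described in [5] remain important.

## 6. Conclusion

We have proved the localization law for the signal of any bounded $C^1$ sample under any piecewise $C^2$ gradient profile. This establishes, for such samples and at leading logarithmic order, the universality proposed in [6], and extends it to the general profiles left open there. The proof needs one flat-wall estimate and a positive problem at imaginary gradients, but no spectral expansion in the pore.

Several questions remain. We have no rate for the remainder in Eq. (3). We have not determined whether the exceptional set can be removed for refocused sequences, including the symmetric pulsed-gradient spin echo. The lower bound also relies on the phase being bounded on one side, so infinite periodic media require another idea.

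## Appendix A. Choice of the waiting points

We construct the partition and prove Eq. (11). Let $x_*(t)$ be the lexicographically smallest maximizer of $\mathbf f(t)\cdot x$ on $\partial\Omega$. This is a bounded Borel function of $t$.

For $\theta\in[0,\tau)$, take as partition points the endpoints of the pieces, together with those points $\theta+k\tau\in(0,T)$ that lie at distance at least $\tau$ from all these endpoints. For small $\tau$, all steps have length between $\tau$ and $2\tau$. Put $x_j=x_*(t_j)$.

**Displacements.** All but a bounded number of consecutive pairs have the form $\theta+k\tau$, $\theta+(k+1)\tau$. Averaging over $\theta$ gives

$$\frac1\tau\int_0^\tau\sum_j|x_j-x_{j-1}|^2\,d\theta\le C+\frac1\tau\int_0^{T-\tau}|x_*(t+\tau)-x_*(t)|^2dt .$$

The last integral tends to zero, by continuity of translations in $L^2$. A suitable $\theta=\theta(\tau)$ therefore gives the second estimate in Eq. (11). No continuity of $x_*$ is needed.

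**Potential.** Work on one closed piece, using the $C^2$ extension of $\mathbf f$. At its right endpoint, use a maximizer for this extension. Choose $\alpha\ge\sup|\mathbf f''|\,\sup_\Omega|x|$. The functions

$$\psi_x(t)=\mathbf f(t)\cdot x+\alpha t^2/2,\qquad\Psi(t)=\max_{x\in\overline\Omega}\psi_x(t)$$

are convex, and $V(t,x)=\Psi(t)-\psi_x(t)$.

Since $\psi_{x_j}$ touches $\Psi$ from below at $t_j$, the number $\sigma_j=\psi_{x_j}'(t_j)$ is a subgradient of $\Psi$ there. The $\sigma_j$ are nondecreasing and bounded independently of $\tau$. For $t\in[t_j,t_{j+1}]$, convexity gives

$$\Psi(t)\le\Psi(t_j)+\sigma_{j+1}(t-t_j),\qquad\psi_{x_j}(t)\ge\Psi(t_j)+\sigma_j(t-t_j).$$

Consequently,

$$\int_{t_j}^{t_{j+1}}V(t,x_j)\,dt\le2\tau^2(\sigma_{j+1}-\sigma_j).$$

The sum telescopes on each piece, which proves the first estimate in Eq. (11). ∎

## References

[1] H. C. Torrey, Bloch equations with diffusion terms, Phys. Rev. 104 (1956) 563–565.

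[2] S. D. Stoller, W. Happer, F. J. Dyson, Transverse spin relaxation in inhomogeneous magnetic fields, Phys. Rev. A 44 (1991) 7459–7477.

[3] T. M. de Swiet, P. N. Sen, Decay of nuclear magnetization by bounded diffusion in a constant field gradient, J. Chem. Phys. 100 (1994) 5597–5604.

[4] M. D. Hürlimann, K. G. Helmer, T. M. de Swiet, P. N. Sen, Spin echoes in a constant gradient and in the presence of simple restriction, J. Magn. Reson. A 113 (1995) 260–264.

[5] N. Moutal, K. Demberg, D. S. Grebenkov, T. A. Kuder, Localization regime in diffusion NMR: theory and experiments, J. Magn. Reson. 305 (2019) 162–174; arXiv:1904.10877.

[6] N. Moutal, D. S. Grebenkov, The localization regime in a nutshell, arXiv:2007.10904.

[7] Y. Almog, The stability of the normal state of superconductors in the presence of electric currents, SIAM J. Math. Anal. 40 (2008) 824–850.

[8] R. Henry, On the semi-classical analysis of Schrödinger operators with purely imaginary electric potentials in a bounded domain, preprint (2014).

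[9] Y. Almog, D. S. Grebenkov, B. Helffer, On a Schrödinger operator with a purely imaginary potential in the semiclassical limit, Commun. Part. Diff. Eq. 44 (2019) 1542–1604; arXiv:1703.07733.

[10] D. S. Grebenkov, B. Helffer, On spectral properties of the Bloch–Torrey operator in two dimensions, SIAM J. Math. Anal. 50 (2018) 622–676.

[11] F. Hérau, D. Krejčiřík, N. Raymond, Semiclassical asymptotics of the Bloch–Torrey operator in two dimensions, arXiv:2402.08574.

[12] M. Averseng, N. Frantz, F. Hérau, N. Raymond, Localization of the eigenfunctions of a Bloch–Torrey operator on the half-plane, arXiv:2512.20202.

[13] V. Arnaiz, J.-F. Bony, L. Michel, Semiclassical Schrödinger operators with purely imaginary potential, arXiv:2607.07301.

[14] D. Coble, S. He, A note on enhanced dissipation and Taylor dispersion of time-dependent shear flows, arXiv:2309.15738.

[15] J. Benthaus, C. Nobili, Enhanced dissipation via time-modulated velocity fields, arXiv:2501.16905.

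[16] P. Koosis, *The Logarithmic Integral I* (Cambridge University Press, 1988).

[17] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (American Mathematical Society, 1980).

[18] P. Maillard, O. Zeitouni, Slowdown in branching Brownian motion with inhomogeneous variance, arXiv:1307.3583.

[19] B. Mallein, Maximal displacement of a branching random walk in time-inhomogeneous environment, arXiv:1307.4496.

[20] N. Moutal, D. S. Grebenkov, Spectral branch points of the Bloch–Torrey operator, arXiv:2206.09721.

[21] R. F. Bass, P. Hsu, Some potential theory for reflecting Brownian motion in Hölder and Lipschitz domains, Ann. Probab. 19 (1991) 486–508.

[22] P. Gyrya, L. Saloff-Coste, *Neumann and Dirichlet Heat Kernels in Inner Uniform Domains*, Astérisque 336 (2011).

[23] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type* (American Mathematical Society, 1968).

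[24] M. D. Donsker, S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, Proc. Natl. Acad. Sci. USA 72 (1975) 780–783.

[25] D. S. Grebenkov, Spectral properties of the Bloch–Torrey operator in three dimensions, arXiv:2312.04200.

[26] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).
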